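\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[a4paper,margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{introA}{Theorem~\ref{thm:main}}
\newtheorem*{introB}{Theorem~\ref{thm:potp}}
\newtheorem*{introC}{Theorem~\ref{thm:sft}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EP}{\mathtt{E}}
\newcommand{\AP}{\mathtt{A}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cst}[1]{\langle #1\rangle}

\title{Short proofs for the hierarchy of completely positive entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barbieri and Garc\'ia-Ramos sorted the actions of a countable amenable group with
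topological completely positive entropy into classes indexed by the countable
ordinals, and proved that no class is empty. We give a short proof of this theorem
using one explicit union of full $2$-shifts. We also simplify the proofs of the two
results that accompany it. The link between entropy pairs and asymptotic pairs under
pseudo-orbit tracing is obtained by direct counting, and their three-dimensional
answer to a question of Pavlov is replaced by a two-dimensional subshift of finite
type with four symbols and three rules.
\end{abstract}

\section{Introduction}

The K-systems of ergodic theory have two topological counterparts, both due to
Blanchard~\cite{Bl92}: uniform positive entropy (UPE) and the weaker topological
completely positive entropy (CPE). Each can be read from the entropy pairs of the
system~\cite{Bl93,KL07}. Under UPE, any two distinct points form an entropy pair.
Under CPE, one reaches all pairs by starting from the entropy pairs and taking
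transitive and topological closures in turn, perhaps transfinitely often. Barbieri
and Garc\'ia-Ramos~\cite{BGR} call the length of this process the CPE class of the
system. Their main theorem says that every length occurs, for every countably
infinite amenable group $G$.

\begin{introA}
For each countable ordinal $\alpha\geq1$ there is an action of $G$ in the CPE class
$\alpha$.
\end{introA}

The proof in~\cite{BGR} builds the systems by a transfinite recursion with four
gluing constructions, and analyzes each with its own auxiliary maps. For $G=\ZZ$,
Salo~\cite{Salo} obtained examples which are moreover subshifts. He first computes
the closure process for the successor relation on an ordinal. He then transfers it
to a family of Toeplitz subshifts, and finally to the entropy pairs of a larger
subshift; this last transfer needs an extra condition at odd ordinals. See
also~\cite{DGR} for related constructions on the interval and the Cantor set.

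We keep Salo's ordinal and dispense with both transfers by using the ordinal itself
as the alphabet. Our system is
\[
X=\{x\in K^G : x \text{ takes one value or two consecutive values}\},
\]
where $K$ is a countable ordinal with a compact topology. This is a transfinite
version of Blanchard's example $\{a,b\}^{\ZZ}\cup\{a,c\}^{\ZZ}$ from~\cite{Bl92}. Its
entropy pairs are found in a few lines, for any $G$, and one formula then gives every
stage of the process. The choice of $K$ and the shape of that formula are due to
Salo. We do not recover his additional conclusion that the example can be expansive.

Two further theorems are announced in the introduction of~\cite{BGR}, and we reprove
them as well. The first concerns the pseudo-orbit tracing property (POTP). Here
$\EP$, $\AP$ and $\AP^\varepsilon$ denote the entropy pairs, the asymptotic pairs and
the $\varepsilon$-asymptotic pairs, and $\Delta$ is the diagonal.

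\begin{introB}
Consider an action of $G$ with the POTP.
\begin{enumerate}[(i)]
\item Each $(x,y)\in\EP$ lies in $\overline{\AP^\varepsilon}\setminus\Delta$ for all
$\varepsilon>0$, and $x,y\in\supp\mu$ for some invariant measure $\mu$.
\item Each $(x,y)\in\AP$ with $x,y\in\supp\mu$ for some invariant measure $\mu$ lies
in $\EP\cup\Delta$.
\end{enumerate}
\end{introB}

We splice orbits as in~\cite{Mey,BGR}; see~\cite{BGL} for extensions of that method.
The saving comes from counting subcovers directly. The proof in~\cite{BGR} relies on
the Kerr--Li characterization of entropy pairs~\cite{KL07} and on the pointwise
ergodic theorem for amenable groups, and we need neither.

The last theorem answers a question of Pavlov~\cite{Pav}, who asked whether a
$\ZZ^d$-subshift of finite type (SFT) with topological CPE must have bounded chain
exchangeability (BCE).

\begin{introC}
For each $d\geq2$ there is a topologically weakly mixing $\ZZ^d$-SFT in the CPE class
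$3$. It has topological CPE and does not have BCE.
\end{introC}

The case $d=3$ is proved in~\cite{BGR} with the Good Wave Shift, a system of surfaces
controlled by tilings of the plane by colored squares. Westrick~\cite{Wes} later
found $\ZZ^2$-SFTs in all computable classes using self-simulating tilings, and she
reports an independent construction by Gangloff for the classes below $\omega^2$. Our
example borrows from~\cite{BGR} the idea of an object whose position is conserved but
can be blurred in a limit. We implement it with the parity of a run of $1$'s, so that
no tiling or computation is involved.

Nothing from these papers is assumed below. Section~\ref{sec:main}, which proves the
main theorem, uses only Sections~\ref{sec:classes} and~\ref{sec:count}.

\section{Background}

Throughout, $G$ is a countably infinite amenable group with identity $e$, and $(F_n)$
is a left F\o lner sequence. (If $G$ is finite then every action is in the class $1$.)
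A \textbf{$G$-TDS} is an action $T$ of $G$ by homeomorphisms on a compact metric space
$(X,\rho)$. Measures are Borel probability measures. On $K^G$ we use the shift
$(\sigma^gx)_h=x_{hg}$.

\subsection{Entropy pairs and the CPE classes}\label{sec:classes}

Let $U,V\subset X$ be disjoint closed sets and let $F\subset G$ be finite. The join of
the covers $(T^g)^{-1}\{X\setminus U,X\setminus V\}$ over $g\in F$ consists of the sets
\[
C_I=\{z: T^gz\notin V\text{ for }g\in I,\ \ T^gz\notin U\text{ for }g\in F\setminus I\},
\qquad I\subset F.
\]
Let $N(F)$ be the least number of these sets that cover $X$. The entropy of the cover
$\{X\setminus U,X\setminus V\}$ is $h(U,V)=\lim_n|F_n|^{-1}\log N(F_n)$.

Distinct points $x,y$ form an \textbf{entropy pair} if $h(U,V)>0$ for all disjoint
closed neighborhoods $U\ni x$, $V\ni y$. We write $\EP$ for the set of these pairs. It
is immediate that $\EP\cup\Delta$ is closed and symmetric.

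Every ordinal has a unique expression $2\xi$ or $2\xi+1$, and is called even or odd
accordingly. The product is the ordinal one, so $2\xi=\xi$ when $\xi$ is a limit. Let
$R^+$ be the equivalence relation generated by $R$, and put
\[
\EP_1=\EP\cup\Delta,\qquad
\EP_{\beta+1}=\begin{cases}\EP_\beta^+&\beta\text{ odd},\\[2pt]
\overline{\EP_\beta}&\beta\text{ even},\end{cases}
\qquad
\EP_\lambda=\bigcup_{\beta<\lambda}\EP_\beta\quad(\lambda\text{ a limit}).
\]
In~\cite{BGR} one takes the closure of $\EP_\beta$ if it is not closed, and
$\EP_\beta^+$ otherwise. This gives the same sequence, because odd stages are closed
and even stages are equivalence relations.

\begin{definition}
A $G$-TDS is in the \textbf{CPE class $\alpha$} if $\alpha$ is the least ordinal with
$\EP_\alpha=X^2$.
\end{definition}

Such a system has \textbf{topological CPE}, that is, its only zero entropy factor is
trivial. Indeed, let $\phi$ be a factor map onto a zero entropy system. If
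$\phi(x)\neq\phi(y)$, pulling back disjoint closed neighborhoods shows that
$(x,y)\notin\EP$. So the closed equivalence relation $\phi(x)=\phi(y)$ contains
$\EP_1$, and hence contains $\EP_\alpha=X^2$.

\subsection{Independence}\label{sec:count}

A finite set $H\subset G$ is \textbf{independent} for $(U,V)$ if for each $I\subset H$
there is $z_I\in X$ with $T^hz_I\in U$ for $h\in I$ and $T^hz_I\in V$ for
$h\in H\setminus I$. It is \textbf{$W$-separated} if the sets $Wh$, $h\in H$, are
pairwise disjoint.

\begin{lemma}\label{lem:count}
Let $J\subset F$ and $W\neq\emptyset$ be finite subsets of $G$. If every $W$-separated
subset of $J$ is independent for $(U,V)$, then $N(F)\geq2^{|J|/|W|^2}$.
\end{lemma}

\begin{proof}
Let $H$ be a maximal $W$-separated subset of $J$. Then $J\subset W^{-1}WH$, so
$|H|\geq|J|/|W|^2$. If $z_I\in C_{I'}$ then $I=I'\cap H$. Hence no set $C_{I'}$
contains two of the $2^{|H|}$ points $z_I$.
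\end{proof}

\subsection{Asymptotic pairs and pseudo-orbits}

The set $\AP^\varepsilon$ consists of the pairs with $\rho(T^gx,T^gy)\leq\varepsilon$
for all but finitely many $g$, and $\AP=\bigcap_{\varepsilon>0}\AP^\varepsilon$ is the
set of \textbf{asymptotic pairs}. In a subshift over a finite alphabet, $\AP$ consists
of the pairs that differ at finitely many sites, and $\AP=\AP^\varepsilon$ for small
$\varepsilon$.

A $G$-TDS has the \textbf{POTP} if for each $\varepsilon>0$ there are $\delta>0$ and a
finite $S\subset G$ with the following property. Whenever a family $(w_g)_{g\in G}$ in
$X$ satisfies
\begin{equation}\label{eq:po}
\rho(T^{sg}w_g,T^{sg}w_{sg})<\delta\qquad(s\in S,\ g\in G),
\end{equation}
some $z\in X$ \textbf{traces} it, meaning that $\rho(T^gz,T^gw_g)\leq\varepsilon$ for
all $g$. This is the usual definition, with the pseudo-orbit written as $(T^gw_g)$.

It is well known that every SFT has the POTP. For small $\delta$, condition
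\eqref{eq:po} implies that the configuration $z_g=(w_g)_g$ agrees with $w_g$ on $Sg$.
For large $S$ it therefore belongs to the SFT and traces $(w_g)$.

\section{A system in every CPE class}\label{sec:main}

Fix a countable ordinal $\alpha\geq1$. Write $\alpha=2\kappa$ or $\alpha=2\kappa+1$,
and let $\theta=\omega^\kappa$.
\begin{itemize}
\item If $\alpha$ is odd, let $K=[0,\theta]$ with the order topology.
\item If $\alpha$ is even, let $K=[0,\theta)$, topologized as the quotient of
$[0,\theta]$ in which $\theta$ is glued to $0$.
\end{itemize}
In both cases $K$ is countable, compact and Hausdorff, and thus metrizable. For an
ordinal $\gamma$ put
\[
R_\gamma=\{(a,b)\in K^2: b\leq a+\gamma\text{ and }a\leq b+\gamma\}.
\]
This relation is closed. In $[0,\theta]$, suppose that $a_n\to a$, $b_n\to b$ and
$b_n\leq a_n+\gamma$. Eventually $a_n\leq a$, so $b_n\leq a+\gamma$, and therefore
$b\leq a+\gamma$. In the even case $R_\gamma=K^2$ if $\gamma\geq\theta$. If
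$\gamma<\theta$, then $a+\gamma<\theta$ for all $a<\theta$, so in $[0,\theta]$ the
point $\theta$ is related only to itself. Thus $R_\gamma$ is the image, under the
gluing, of the corresponding compact relation on $[0,\theta]$.

We now define
\begin{align*}
X&=\{x\in K^G:(x_g,x_h)\in R_1\text{ for all }g,h\in G\},\\
D_\gamma&=\{(x,y)\in X^2:(x_g,y_h)\in R_\gamma\text{ for all }g,h\in G\}.
\end{align*}
These sets are closed and $X$ is shift invariant, so $(X,\sigma)$ is a $G$-TDS. Its
points are the configurations with one value or two consecutive values. We write
$a^G$ for the constant configuration $a$, and
$D_{<\gamma}=\bigcup_{\gamma'<\gamma}D_{\gamma'}$.

\begin{lemma}\label{lem:three}
The system $(X,\sigma)$ satisfies the following.
\begin{enumerate}[(a)]
\item $\EP_1=D_1$.
\item $D_\gamma^+=D_{<\gamma\cdot\omega}$ for $\gamma\geq1$.
\item $\overline{D_{<\gamma}}=D_\gamma$ for countable limit ordinals $\gamma$.
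\end{enumerate}
\end{lemma}

\begin{proof}
(a) Both relations contain $\Delta$. Let $(x,y)\in D_1$ with $x\neq y$. Then $x$ and
$y$ lie in one full shift $\{a,a+1\}^G\subset X$. Disjoint closed neighborhoods $U,V$
of $x,y$ contain cylinders of this full shift with a common finite support $W$. Every
finite $W$-separated set is then independent for $(U,V)$. Lemma~\ref{lem:count} with
$J=F$ gives $h(U,V)\geq|W|^{-2}\log2>0$.

Suppose instead that $(x_g,y_h)\notin R_1$ for some $g,h$. Choose closed neighborhoods
$A\ni x_g$ and $B\ni y_h$ such that $A\times B$ misses $R_1$. No point of $X$ takes
values in both $A$ and $B$, so no orbit meets both $U=\{z:z_g\in A\}$ and
$V=\{z:z_h\in B\}$. Hence $X=C_\emptyset\cup C_F$ for every $F$, and $h(U,V)=0$.

(b) The ends of a $D_\gamma$-chain with $n$ steps form a pair in $D_{\gamma\cdot n}$.
Conversely, let $(x,y)\in D_{\gamma\cdot n}$, with $a=x_e\leq y_e=b$, say. The pairs
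$(x,a^G)$ and $(b^G,y)$ lie in $D_1\subset D_\gamma$. The constant configurations with
values $\min(a+\gamma\cdot k,\,b)$, for $0\leq k\leq n$, form a $D_\gamma$-chain from
$a^G$ to $b^G$.

(c) Since $D_\gamma$ is closed, it contains $\overline{D_{<\gamma}}$. Let
$(x,y)\in D_\gamma$ and let $a$ be the least value taken by $x$ or $y$, say by $x$.
Then $x$ has values in $\{a,a+1\}$, and $y$ has at most two values, both in
$[a,a+\gamma]$. If $y$ omits $a+\gamma$, then $(x,y)\in D_{<\gamma}$. Otherwise
$y=(a+\gamma)^G$, because $a+\gamma$ has no predecessor. In that case $(x,y)$ is the
limit of the pairs $(x,(a+\gamma')^G)\in D_{<\gamma}$ as $\gamma'$ increases to
$\gamma$.
\end{proof}

\begin{theorem}\label{thm:main}
For each countable ordinal $\alpha\geq1$ there is an action of $G$ in the CPE class
$\alpha$.
\end{theorem}

\begin{proof}
We claim that in $(X,\sigma)$, for all countable $\xi$,
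\[
\EP_{2\xi}=D_{<\omega^\xi}\quad(\xi\geq1),
\qquad\qquad
\EP_{2\xi+1}=D_{\omega^\xi}.
\]
This follows by induction from Lemma~\ref{lem:three}. Part (a) gives $\EP_1$, part (b)
leads from $2\xi+1$ to $2\xi+2$, and part (c) leads from $2\xi$ to $2\xi+1$. For limit
$\xi$ the formula for $\EP_{2\xi}$ holds because
$\omega^\xi=\sup_{\zeta<\xi}\omega^\zeta$.

If $\alpha$ is odd, then $\EP_\alpha=D_\theta=X^2$, while for $\alpha>1$ the pair
$(0^G,\theta^G)$ is not in $\EP_{2\kappa}=D_{<\theta}$.

If $\alpha$ is even, any two configurations take finitely many values, all below
$\theta$. So $\EP_\alpha=D_{<\theta}=X^2$. Each earlier stage is contained in
$D_{\omega^\xi}$ for some $\xi<\kappa$, and thus omits the pair
$(0^G,(\omega^\xi+1)^G)$.
\end{proof}

\section{Entropy pairs of systems with the POTP}

Once the set $S$ in~\eqref{eq:po} has been chosen, we write
$\partial F=\bigcup_{s\in S}(sF\mathbin{\triangle}F)$ for finite $F\subset G$. If
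$s\in S$ and exactly one of $g$ and $sg$ lies in $F$, then $sg\in\partial F$. Also
$|\partial F_n|=o(|F_n|)$.

\begin{theorem}\label{thm:potp}
Consider an action of $G$ with the POTP.
\begin{enumerate}[(i)]
\item Each $(x,y)\in\EP$ lies in $\overline{\AP^\varepsilon}\setminus\Delta$ for all
$\varepsilon>0$, and $x,y\in\supp\mu$ for some invariant measure $\mu$.
\item Each $(x,y)\in\AP$ with $x,y\in\supp\mu$ for some invariant measure $\mu$ lies
in $\EP\cup\Delta$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i). Let $0<\eta<\min(\varepsilon,\rho(x,y)/2)$ and let $U,V$ be the closed
$\eta$-balls around $x,y$. Take $\delta,S$ from the POTP for $\eta$, and partition $X$
into $k$ cells of diameter less than $\delta$. Since $h(U,V)>0$, some $F=F_n$ satisfies
$N(F)>k^{|\partial F|}$.

Sort the points $z\in X$ by the cells containing $T^gz$ for $g\in\partial F$. There are
at most $k^{|\partial F|}$ classes, so some class $C$ is contained in no $C_I$. Apply
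this to $I=\{g\in F:T^gC\cap U\neq\emptyset\}$. We obtain $f\in F$ and $u,v\in C$ with
$T^fu\in U$ and $T^fv\in V$. The family with $w_g=u$ on $F$ and $w_g=v$ off $F$
satisfies~\eqref{eq:po}, so some $z$ traces it. Then $(T^fz,T^fv)\in\AP^\varepsilon$,
and its coordinates are within $2\eta$ of $x$ and $y$. Letting $\eta\to0$ proves the
first assertion.

For the measure, keep $U,V$ as above. Let $z_n$ maximize the number $m_n$ of $g\in F_n$
with $T^gz_n\in U$. Every point lies in $C_I$, where $I$ is its set of visits to $U$,
so $N(F_n)\leq\sum_{j\leq m_n}\binom{|F_n|}{j}$. If $m_n=o(|F_n|)$, this bound would
give $h(U,V)=0$. Hence $m_n/|F_n|$ stays away from $0$ along a subsequence. A weak-$*$
accumulation point of the measures $|F_n|^{-1}\sum_{g\in F_n}\delta_{T^gz_n}$ along that
subsequence is invariant, and gives positive mass to the closed set $U$. The same
argument applies to $V$. Let $\mu$ be a convex combination, with positive weights, of
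these measures for a sequence $\eta\to0$. Then $x,y\in\supp\mu$.

\medskip
Part (ii). Assume $x\neq y$. Let $U,V$ be disjoint closed neighborhoods of $x,y$, and
choose $\varepsilon$ so that they contain the closed $2\varepsilon$-balls around these
points. Take $\delta\leq\varepsilon$ and $S$ from the POTP for $\varepsilon$. The set
$B=\{g:\rho(T^gx,T^gy)\geq\delta/2\}$ is finite. Put $P=\{e\}\cup B\cup S^{-1}B$, so
that $\partial P\cap B=\emptyset$, and put $W=P\cup SP$. The set
\[
Q=\{q\in X:\rho(T^fq,T^fx)<\delta/2\text{ for all }f\in\partial P\cup\{e\}\}
\]
is an open neighborhood of $x$, so $\mu(Q)>0$. Given a finite $F\subset G$, averaging
over $\mu$ yields a point $w$ for which $J=\{g\in F:T^gw\in Q\}$ has at least
$\mu(Q)|F|$ elements. By Lemma~\ref{lem:count}, it suffices to show that each
$W$-separated $H\subset J$ is independent for $(U,V)$.

Let $I\subset H$. Put $w_g=T^{h^{-1}}y$ if $g\in Ph$ with $h\in H\setminus I$, and
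$w_g=w$ otherwise. Suppose that $w_g\neq w_{sg}$ with $s\in S$. By separation, one of
$g,sg$ lies in $Ph$ for some $h\in H\setminus I$, and the other lies in none of these
translates of $P$. Then $f=sgh^{-1}\in\partial P$, and the two points compared
in~\eqref{eq:po} are $T^fy$ and $T^f(T^hw)$. Both are at distance less than $\delta/2$
from $T^fx$, so~\eqref{eq:po} holds. A tracing point $z$ satisfies
$\rho(T^hz,x)\leq2\varepsilon$ for $h\in I$ and $\rho(T^hz,y)\leq\varepsilon$ for
$h\in H\setminus I$, as required.
\end{proof}

\begin{corollary}\label{cor:sft}
In an SFT whose finite orbits are dense, $\EP_1=\overline{\AP}$.
\end{corollary}

\begin{proof}
A convex combination of the uniform measures on the countably many finite orbits, with
positive weights, has full support. Now apply Theorem~\ref{thm:potp}, recalling that
$\AP=\AP^\varepsilon$ for small $\varepsilon$ and that $\EP_1$ is closed.
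\end{proof}

\section{A $\ZZ^2$-SFT in the CPE class $3$}

Two patterns of a subshift with the same finite support are \textbf{exchangeable} if
they are the restrictions of an asymptotic pair. The subshift has \textbf{BCE} if, for
some $N$, any two of its patterns with the same support are joined by a chain of at
most $N$ exchanges. A system is \textbf{topologically weakly mixing} if its product
with itself is transitive.

Our alphabet is $\{0,1\}^2$. We view a \textbf{row}, that is, an element of
$(\{0,1\}^2)^{\ZZ}$, as an upper and a lower track of binary digits. There are three
reversible \textbf{moves}:
\[
\text{(M1)}\ \ 1000\leftrightarrow1110,\qquad
\text{(M2)}\ \ 0010\leftrightarrow0110,\qquad
\text{(M3)}\ \ \begin{matrix}010\\0\end{matrix}\leftrightarrow
\begin{matrix}000\\1\end{matrix}\,.
\]
The first two involve only the upper track. The third involves three upper digits and
the lower digit under the middle one. An \textbf{occurrence} of a move between two rows
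is a place where one row shows its left side and the other shows its right side. Two
rows are \textbf{compatible} if every digit in which they differ belongs to an
occurrence of a move. This condition is local, reflexive and symmetric.

\begin{definition}
The \textbf{Tether Shift} $Y$ is the $\ZZ^2$-SFT of configurations in which any two
consecutive rows are compatible.
\end{definition}

A \textbf{run} is a maximal interval $[\ell,r]$ of upper $1$'s, where $\ell\in\ZZ$ and
$r\leq\infty$. A site $p\in\ZZ$ is an \textbf{anchor} of a row if the lower digit at
$p$ is $1$, or if there is a run $[\ell,r]$ with $p\in\{\ell,\ell+1\}$ and either
$r\equiv p\pmod2$ or $r=\infty$.

The idea is that moves conserve anchors, but the anchor of a run depends on the parity
of its right end. Sending that end to infinity erases the parity and lets the anchor
slip by one site. We first show that it cannot slip further in one exchange.

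\begin{claim}\label{cl:anchor}
Compatible rows have the same anchors.
\end{claim}

\begin{proof}
Let $u,v$ be compatible. By symmetry it is enough to show that the anchors of $u$ are
anchors of $v$. A lower $1$ at $p$ either persists, or is turned by (M3) into the run
$[p,p]$, whose anchor is $p$.

Now let $[\ell,r]$ be a run of $u$. Inspecting the moves, an upper digit in
$[\ell-1,r+1]$ can change in only three ways. Move (M3) replaces the run $[r,r]$ by a
lower $1$ at $r$. Move (M2) replaces one of the runs $[r,r]$ and $[r-1,r]$ by the
other. In these two cases the occurrence displays the whole run and both its neighbors,
and the anchor is $r$ before and after. If neither happens, only (M1) can act. Then $v$
has a run $[\ell,r']$ with $r'\in\{r-2,r,r+2\}$, which has the same anchors as
$[\ell,r]$.
\end{proof}

Call a site $q$ of a row \textbf{marked} if the lower digit at $q$ is $1$ or the upper
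digits at $q-1,q$ are $01$. Unlike being an anchor, this is a local property.

\begin{claim}\label{cl:mark}
Let $(x,y)\in\overline{\AP}$. If $q$ is marked in row $0$ of $x$, then one of
$q-1,q,q+1$ is marked in row $0$ of $y$.
\end{claim}

\begin{proof}
The assertion involves finitely many coordinates, so we may assume $(x,y)\in\AP$. Then
$x$ and $y$ share a row, and by Claim~\ref{cl:anchor} all their rows have the same
anchors. A mark at $q$ gives an anchor $p\in\{q,q+1\}$, and an anchor at $p$ gives a
mark at $p-1$ or $p$.
\end{proof}

A row is \textbf{finite} if it has finitely many $1$'s. Let $\cst{u}\in Y$ be the
configuration all of whose rows equal $u$. We call $x\in Y$ a \textbf{loop at $u$} if
$u$ is finite and $x$ is asymptotic to $\cst{u}$.

\begin{claim}\label{cl:dense}
Loops are dense in $Y$. Consequently $Y$ has dense finite orbits and is topologically
weakly mixing.
\end{claim}

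\begin{proof}
Let $x\in Y$ have rows $x_t$, and let $n\geq1$. Obtain $u_{-n}$ from $x_{-n}$ by
setting all digits outside $[-5n,5n]$ to $0$. Suppose that $u_t$ is finite and agrees
with $x_t$ on a finite interval $L$. Obtain $u_{t+1}$ from $u_t$ by changing the digits
that are changed by those occurrences between $x_t$ and $x_{t+1}$ which lie inside $L$.
Only digits where $x_t$ and $x_{t+1}$ differ are altered, so each of these occurrences
is also one between $u_t$ and $u_{t+1}$. Hence $u_{t+1}$ is finite and compatible with
$u_t$. It agrees with $x_{t+1}$ on $L$ shortened by two sites at each end. The rows
\[
\dots,u_{-n},u_{-n},u_{-n+1},\dots,u_{n-1},u_n,u_{n-1},\dots,u_{-n+1},u_{-n},u_{-n},\dots
\]
therefore form a loop which, with $u_n$ at height $n$, agrees with $x$ on $[-n,n]^2$.

A loop vanishes outside a vertical strip, and all its rows outside a horizontal strip
are equal. Repeating a large central box periodically thus gives a point of $Y$ with
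finite orbit. Moreover, two loops can be placed side by side at any large enough
horizontal distance. Given four patterns $p,p',q,q'$, one horizontal shift therefore
serves to place $p'$ beside $p$ in one configuration and $q'$ beside $q$ in another.
This is weak mixing.
\end{proof}

By Corollary~\ref{cor:sft}, $\EP_1=\overline{\AP}$ in $Y$. The \textbf{weight} of a
finite row is its number of runs plus its number of lower $1$'s.

\begin{claim}\label{cl:connect}
If $u,v$ are finite rows of equal weight, then $(\cst{u},\cst{v})\in\EP_2$.
Consequently $\EP_2$ is dense in $Y^2$.
\end{claim}

\begin{proof}
Suppose first that $u'$ is reached from $u$ by finitely many moves. There is a loop at
$u$ which passes to $u'$, stays there on the rows $-n,\dots,n$, and returns. Letting
$n\to\infty$ gives $(\cst{u},\cst{u'})\in\EP_1$.

Let $[\ell,r]$ be the last run of $u$, and let $u^\infty$ be the row in which it is
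extended to $[\ell,\infty)$. Repeating (M1) produces rows that converge to $u^\infty$.
As $\EP_1$ is closed, $(\cst{u},\cst{u^\infty})\in\EP_1$. But $u^\infty$ does not depend
on $r$. So, without leaving the $\EP_2$-class of $\cst{u}$, we may move the right end
of the last run to any site $r\geq\ell$. In particular we may turn that run into
$[\ell,\ell+1]$, and then into $[\ell+1,\ell+1]$ by (M2). Iterating and finishing with
(M3), we may trade the last run for a lower $1$ at any site $p>\ell$ whose lower digit
is $0$.

Now let $u,v$ have weight $m$ and vanish to the right of $M$. Trade the runs of $u$,
from last to first, for lower $1$'s at $M+1,M+2,\dots$. The upper track is then empty.
Lift each original lower $1$ by (M3), one at a time, and trade it in the same way. We
end with the row whose only $1$'s are the lower digits on $[M+1,M+m]$. The same row is
reached from $v$, which proves the first assertion.

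For density, approximate two given configurations by loops at some rows $u$ and $v$.
Adding constant columns of lower $1$'s far to the right in one of the loops, we may
assume that $u$ and $v$ have equal weight. The loops are asymptotic to $\cst{u}$ and
$\cst{v}$, so they form a pair in $\EP_2$.
\end{proof}

\begin{theorem}\label{thm:sft}
For each $d\geq2$ there is a topologically weakly mixing $\ZZ^d$-SFT in the CPE class
$3$. It has topological CPE and does not have BCE.
\end{theorem}

\begin{proof}
Let $d=2$. The Tether Shift is weakly mixing by Claim~\ref{cl:dense}, and $\EP_3=Y^2$
by Claim~\ref{cl:connect}. By Claim~\ref{cl:mark}, no $\EP_1$-chain joins a
configuration with a mark in row $0$ to the zero configuration, so $\EP_2\neq Y^2$.
Thus $Y$ is in the CPE class $3$, and in particular has topological CPE.

Given $N$, take a pattern of $Y$ on $[-N-1,N]\times\{0\}$ with a mark at $0$. By
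Claim~\ref{cl:mark}, a pattern reached from it by $i\leq N$ exchanges has a mark in
$[-i,i]$, and so is not the zero pattern. Hence $Y$ does not have BCE.

For $d>2$, let $Y_d$ be the SFT of configurations whose restriction to each layer
$\ZZ^2\times\{k\}$, $k\in\ZZ^{d-2}$, belongs to $Y$. Applying the proof of
Claim~\ref{cl:dense} in finitely many layers shows that $Y_d$ is weakly mixing and has
dense finite orbits. So again $\EP_1=\overline{\AP}$. Claim~\ref{cl:mark} holds in
layer $0$, which rules out BCE and $\EP_2=Y_d^2$ as before.

Finally, suppose that two points of $Y_d$ agree outside one layer, and form a pair of
$\overline{\AP}$ in that layer. Then they form a pair of $\overline{\AP}$ in $Y_d$.
Changing one layer at a time, we see that $\EP_2$ contains all pairs that differ in
finitely many layers and are $\EP_2$-related in each. These pairs are dense by
Claim~\ref{cl:connect}, so $\EP_3=Y_d^2$.
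\end{proof}

\end{document}
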